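\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\newcommand{\gDelta}{\Delta_{\mathrm{Gr}}}
\newcommand{\lDelta}{\Delta_{\mathrm{Lie}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HcH}{HH}

\title[Coproducts and cohomology actions]{Coproducts and cohomology actions\\
for commutative Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

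\begin{document}

\begin{abstract}
The cohomology ring of a Hopf algebra acts on the cohomology of its modules
by way of the coproduct. For every finite dimensional commutative Hopf algebra
over a perfect field, we determine the classes whose action is the same for
all coproducts. For a truncated polynomial ring in at least two variables,
with exponents $q_1\le\dots\le q_r$, they form the polynomial ring on the
$(q_r/q_1)$th powers of the standard generators of degree two. This extends a
theorem of Carlson and Iyengar and answers a question raised by them. We also
find the modules $L_\zeta$ whose tensor products do not depend on the
coproduct, for elementary abelian groups of rank at least three over an
algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the algebra
\[
A=k[x_1,\dots,x_r]/(x_1^{q_1},\dots,x_r^{q_r}),
\]
where $k$ is a field of characteristic $p>0$ and $1<q_1\le\dots\le q_r$ are
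powers of $p$. When $k$ is perfect, every finite dimensional commutative local
Hopf algebra has this form. One such algebra carries many coproducts. There is
the coproduct $\lDelta$ for which the $x_i$ are primitive, and the coproduct
$\gDelta$ for which the $1+x_i$ are grouplike. Each change of variables gives
two more, and there are others, which need not be cocommutative. A coproduct
$\Delta$ defines a tensor product of modules and hence, for each module $M$, a
homomorphism of rings
\[
\Theta^M_\Delta\colon \Ext_A^*(k,k)\lra \Ext_A^*(M,M).
\]
Neither ring involves $\Delta$, but the homomorphism does. Our goal is to
compute the subalgebra $Z(A)$ of classes $\zeta$ such that, for every $M$, the
element $\Theta^M_\Delta(\zeta)$ is the same for all $\Delta$.

Passing from one coproduct to another has been a useful device since the work
of Avrunin and Scott~\cite{AS} on rank varieties. The result closest to ours
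is due to Carlson and Iyengar~\cite[Theorem~4.4]{CI}. The relations of $A$
determine classes $\zeta_1,\dots,\zeta_r$ of degree two, which generate a
polynomial ring $S$. They proved that if every $q_i$ equals $p$, so that $A$
is the group algebra of an elementary abelian group, then $\gDelta$ and
$\lDelta$ give the same action of $S$. In \cite[Remark~4.5]{CI} they announce
an extension, obtained with Avramov, and ask whether such a statement holds
for all finite dimensional commutative Hopf algebras. Further work is
mentioned in the abstract~\cite{CI2}. We know of no published account of
either, and they may overlap with the positive statements in
Section~\ref{sec:change}. More recently, Bloom~\cite{B1,B2} has compared the
Green rings defined by different cocommutative coproducts on a restricted
enveloping algebra.

Our main result, Theorem~\ref{thm:main}, is that for $r\ge2$, and over any
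field,
\[
Z(A)=k[\zeta_1^n,\dots,\zeta_r^n]\qquad\text{where } n=q_r/q_1.
\]
For $r=1$ the algebra $Z(A)$ is the whole cohomology ring. Thus, when the
exponents are equal, the theorem of Carlson and Iyengar holds for \emph{all}
coproducts, and for $r\ge 2$ no class can be added to $S$. When the exponents
are not all equal the action of $S$ does depend on the coproduct. This happens
already for two group bases of the group algebra of
$\mathbb Z/p\times\mathbb Z/p^2$. From the local case we obtain $Z(A)$ for
every finite dimensional commutative Hopf algebra over a perfect field.

There is a parallel problem for Carlson's modules $L_\zeta$. Suppose that all
the exponents equal $q$, that $r\ge3$, and that $k$ is algebraically closed.
We prove that the isomorphism class of $L_\zeta\otimes_kM$ is independent of
the coproduct, for every $M$, exactly when either $\zeta$ is in $S$, or $q>2$
and $\zeta$ is in $S\eta_1\cdots\eta_r$. Here the $\eta_i$ are the generators
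of degree one. This extends \cite[Theorem~5.1]{CI} and supplies a converse.

As in \cite{CI}, the starting point is the observation of Pevtsova and
Witherspoon~\cite{PW} that $\Theta^M_\Delta$ factors through Hochschild
cohomology. We compute the first factor for an arbitrary coproduct by taking
powers in a square-zero extension. This is enough to prove independence. It is
not enough to prove dependence, because a nonzero Hochschild class can act
trivially on every module. For that purpose we construct test modules, the
most important of which comes from a $2\times2$ matrix factorization.

Sections~\ref{sec:Hopf} and~\ref{sec:trunc} collect what we need about
Hochschild cocycles and truncated polynomial rings. The effect of a change of
coproduct is computed in Section~\ref{sec:change}, and the main theorem is
proved in Section~\ref{sec:detect}. Section~\ref{sec:lzeta} treats the modules
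$L_\zeta$, and Section~\ref{sec:general} treats algebras that are not local.

\section{Hopf algebras and Hochschild cocycles}
\label{sec:Hopf}

The material in this section is standard. We record it at the level of
cochains, which is the form needed later.

Let $A$ be a finite dimensional commutative $k$-algebra with an augmentation
$\varepsilon\colon A\to k$. A \emph{coproduct} on $A$ means the
comultiplication $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$ of a Hopf algebra
structure with counit $\varepsilon$. Modules are finitely generated, and
$\Delta(X\otimes_kM)$ denotes the tensor product formed using $\Delta$. The
exact functor $\Delta(-\otimes_kM)$ induces the map $\Theta_\Delta^M$.

The ring $\Ext^*_A(M,M)$ is the Hochschild cohomology of $A$ with coefficients
in $\End_k(M)$, under the cup product. Writing $\HcH^*(A)$ for Hochschild
cohomology with coefficients in $A$, one gets from the map $A\to\End_k(M)$ a
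homomorphism of graded $A$-algebras
\[
\Psi^M\colon \HcH^*(A)\lra\Ext_A^*(M,M).
\]

\begin{construction}
\label{con:Phi}
Given a coproduct $\Delta$ and a cochain $f\colon A^{\otimes m}\to k$, set
\[
(\Phi_\Delta f)(a^1,\dots,a^m)=
\sum f(a^1_{(1)},\dots,a^m_{(1)})\,a^1_{(2)}\cdots a^m_{(2)}.
\]
This commutes with coboundaries and cup products, so it induces a map of
graded algebras $\Phi_\Delta\colon\Ext_A^*(k,k)\to\HcH^*(A)$. The assignment
\[
a^0\otimes\dots\otimes a^m\otimes u\longmapsto
\sum (a^0_{(1)}\otimes\dots\otimes a^m_{(1)})\otimes
a^0_{(2)}\cdots a^m_{(2)}u
\]
is an $A$-linear chain map from the bar resolution of $M$ to the tensor
product of the bar resolution of $k$ with $M$, and it lifts the identity of
$M$. This gives the factorization of Pevtsova and Witherspoon
\cite[Lemma~13]{PW}; see also \cite[Theorem~2.7]{CI}:
\begin{equation}
\label{eq:PW}
\Theta^M_\Delta=\Psi^M\circ\Phi_\Delta .
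\end{equation}
\end{construction}

\begin{construction}
\label{con:matrix}
Let $F$ be a resolution of $M$ by free modules of finite rank, with
augmentation $\pi\colon F_0\to M$. Write elements as row vectors, so that the
differential on $F_m$ is right multiplication by a matrix $d_m$. For a cochain
$f\colon A^{\otimes m}\to A$ with $m\ge1$, let $f(d_m,\dots,d_1)$ be the
matrix whose $(i_m,i_0)$ entry is
\[
\sum_{i_1,\dots,i_{m-1}}
f\big((d_m)_{i_mi_{m-1}},\dots,(d_1)_{i_1i_0}\big).
\]
If $f$ is a cocycle, then $\Psi^M[f]$ is represented by
$v\mapsto\pi(v\,f(d_m,\dots,d_1))$. Indeed, the $A$-linear maps given on basis
elements by
\[
e_{i_m}\longmapsto\sum 1\otimes (d_m)_{i_mi_{m-1}}\otimes\dots\otimes
(d_1)_{i_1i_0}\otimes\pi(e_{i_0})
\]
form a chain map from $F$ to the bar resolution of $M$, because every face but
the first vanishes on this sum. In particular, $\Psi^M[f]=0$ if and only if
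\[
f(d_m,\dots,d_1)=d_mU+U'd_1
\]
for some matrices $U,U'$. Note that cup products of cochains become products
of matrices.
\end{construction}

\begin{defi}
A class $h$ in $\HcH^*(A)$ is \emph{null} if $\Psi^M(h)=0$ for every module
$M$. The null classes form a graded ideal. We write $Z(A)$ for the graded
subalgebra of $\Ext_A^*(k,k)$ consisting of the $\zeta$ such that
$\Theta^M_\Delta(\zeta)=\Theta^M_{\Delta'}(\zeta)$ for all $M$ and all
coproducts $\Delta,\Delta'$. By \eqref{eq:PW}, the condition is that each
$\Phi_\Delta(\zeta)-\Phi_{\Delta'}(\zeta)$ is null.
\end{defi}

\begin{rem}
\label{rem:null}
We use two reductions.

(1) A null class $h$ remains null over a finite separable extension $K$ of
$k$. For a module $M$ over $K\otimes_kA$ is a direct summand of
$K\otimes_kM$, on which $1\otimes h$ acts as $1\otimes\Psi^M(h)=0$.

(2) Suppose $A=A'\otimes_kA''$. Under the K\"unneth isomorphisms one has
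$\Psi^{M'\otimes M''}=\Psi^{M'}\otimes\Psi^{M''}$, for modules $M'$ over $A'$
and $M''$ over $A''$. Write
$(1\otimes\Psi^k)(h)=\sum_\beta h_\beta\otimes\beta$, where $\beta$ runs
through a homogeneous basis of $\Ext^*_{A''}(k,k)$. Taking $M''=k$ shows that
if $h$ is null, then each $h_\beta$ is null over $A'$.
\end{rem}

\section{Cohomology of truncated polynomial rings}
\label{sec:trunc}

From here through Section~\ref{sec:lzeta}, the field $k$ has characteristic
$p>0$ and
\[
A=Q/I,\qquad Q=k[x_1,\dots,x_r],\qquad I=(x_1^{q_1},\dots,x_r^{q_r}),
\]
where $r\ge1$ and $1<q_1\le\dots\le q_r$ are powers of $p$. Let $\fm$ be the
maximal ideal of $A$, and set
\[
H=\Ext_A^*(k,k),\qquad n=q_r/q_1,\qquad y=x_r.
\]
The monomials $x^\alpha$ with $\alpha_i<q_i$ for all $i$ are called
\emph{standard}. Each $a\in A$ has a unique lift $\hat a\in Q$ that is a
combination of standard monomials.

Let $\delta_i\in\HcH^1(A)$ be the derivation $\partial/\partial x_i$. Since
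$I/I^2$ is free over $A$ on the $x_i^{q_i}$, the congruence
\begin{equation}
\label{eq:ci}
\hat a\,\hat b-\widehat{ab}\equiv\sum_i c_i(a,b)\,x_i^{q_i}\pmod{I^2}
\end{equation}
defines symmetric $2$-cocycles $c_i$. Let $\chi_i\in\HcH^2(A)$ be the class of
$c_i$. By Construction~\ref{con:matrix}, these classes act on modules as the
operators of Eisenbud~\cite{Ei}. Put $\eta_i=\Psi^k(\delta_i)$ and
$\zeta_i=\Psi^k(\chi_i)$. For $J\subseteq\{1,\dots,r\}$, let $\delta_J$ and
$\eta_J$ be the products over $J$, in increasing order.

The following description is well known; see \cite{Ho} for one variable and
\cite{BR} in general. The graded commutative ring $\HcH^*(A)$ is free on the
$\delta_J$ over the polynomial ring $A[\chi_1,\dots,\chi_r]$. One has
$\delta_i^2=\chi_i$ if $q_i=2$, and $\delta_i^2=0$ otherwise. The map $\Psi^k$
identifies $H$ with $\HcH^*(A)/\fm\HcH^*(A)$. Thus $H$ is free on the $\eta_J$
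over
\[
S=k[\zeta_1,\dots,\zeta_r].
\]
Let $\zeta\mapsto\wt\zeta$ be the algebra map $H\to\HcH^*(A)$ that sends
$\eta_i$ to $\delta_i$ and $\zeta_i$ to $\chi_i$. It induces an isomorphism
$A\otimes_kH\cong\HcH^*(A)$. For $\zeta=\sum_Js_J\eta_J$ with $s_J\in S$, set
\[
T_i\zeta=\sum_{J\ni i}s_J\eta_J.
\]
Then $\zeta$ is in $S$ if and only if $T_i\zeta=0$ for all $i$. When $q_r=2$,
the ring $H$ is $k[\eta_1,\dots,\eta_r]$ and
$T_i=\eta_i\,\partial/\partial\eta_i$.

A normalized symmetric $2$-cocycle $f$ with values in an $A$-module $N$
defines a commutative algebra $B_f=A\oplus N$, with product
\[
(a,u)(b,v)=(ab,\ av+bu+f(a,b)).
\]
The $q_i$th power of a lift of $x_i$ to $B_f$ is an element $v_i(f)$ of $N$.
It does not depend on the lift, since $N^2=0$ and $q_i$ is a power of $p$.
Observe that $v_i(c_j)$ is $1$ if $i=j$, and $0$ otherwise.

\begin{lem}
\label{lem:v}
The cocycle $f$ is cohomologous to $\sum_ic_i\,v_i(f)$.
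\end{lem}

\begin{proof}
The algebra map $\rho\colon Q\to B_f$ with $\rho(x_i)=(x_i,0)$ sends
$x_i^{q_i}$ to $v_i(f)$ and vanishes on $I^2$. The map $a\mapsto\rho(\hat a)$
is a linear section of $B_f\to A$, and by \eqref{eq:ci} its cocycle is
$\sum c_iv_i(f)$. Any two sections give cohomologous cocycles.
\end{proof}

So $S$ is the subalgebra of $H$ generated by the classes of symmetric
$2$-cocycles, and does not depend on the presentation. By \emph{coordinates}
on $A$ we mean generators $x_1',\dots,x_r'$ of $\fm$ with $(x_i')^{q_i}=0$.
Counting dimensions shows that they give another presentation of the same
shape. We mark the objects attached to it with primes.

\section{Changing the coproduct}
\label{sec:change}

In this section we compute $\Phi_\Delta$ for an arbitrary coproduct $\Delta$
on $A$. Write
\[
\Delta(x_i)=\sum_\mu \mu\otimes f_i(\mu)\qquad\text{with } f_i(\mu)\in A,
\]
where $\mu$ runs through the standard monomials. The counit axiom gives
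$f_i(x_i)\in1+\fm$, and $f_i(\mu)\in\fm$ for $\mu\ne x_i$.

\begin{thm}
\label{thm:formula}
For $j=1,\dots,r$ one has
\[
\Phi_\Delta(\eta_j)=\sum_if_i(x_j)\,\delta_i
\qquad\text{and}\qquad
\Phi_\Delta(\zeta_j)=\sum_{i\,:\,q_i\le q_j}
f_i\big(x_j^{q_j/q_i}\big)^{q_i}\,\chi_i .
\]
\end{thm}

\begin{proof}
The class $\eta_j$ is represented by the functional that extracts the
coefficient of $x_j$. Hence $\Phi_\Delta(\eta_j)$ is the derivation that sends
$x_i$ to $f_i(x_j)$.

The class $\zeta_j$ is represented by $c=\varepsilon c_j$. In the algebra
$B_c=A\oplus k$, set $u_l=(x_l,0)$ and $w=(0,1)$. If $x^\alpha$ is standard,
then $u^\alpha=(x^\alpha,0)$. Moreover $u_j^{q_j}=w$, and every other
nonstandard monomial in the $u_l$ is zero. The cocycle $g=\Phi_\Delta c$ is
normalized and symmetric, and its definition says precisely that
\[
B_g\lra B_c\otimes_kA,\qquad
(a,b)\longmapsto\sum(a_{(1)},0)\otimes a_{(2)}+w\otimes b
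\]
is a homomorphism of algebras. Applying it to $(x_i,0)^{q_i}$ gives
\[
w\otimes v_i(g)=\Big(\sum_\alpha u^\alpha\otimes f_i(x^\alpha)\Big)^{q_i}
=\sum_\alpha u^{q_i\alpha}\otimes f_i(x^\alpha)^{q_i}.
\]
A term on the right contributes to the coefficient of $w$ only if
$q_i\le q_j$ and $x^\alpha=x_j^{q_j/q_i}$. Now apply Lemma~\ref{lem:v}.
\end{proof}

In particular $\Phi_{\lDelta}(\zeta)=\wt\zeta$ for all $\zeta$.

\begin{cor}
\label{cor:positive}
For every coproduct $\Delta$ and every $j$ one has
$\Phi_\Delta(\zeta_j^n)=\chi_j^n$. Hence $Z(A)$ contains
$k[\zeta_1^n,\dots,\zeta_r^n]$.
\end{cor}

\begin{proof}
The theorem gives $\Phi_\Delta(\zeta_j)=\chi_j+\sum_ig_{ij}^{q_i}\chi_i$ with
$g_{ij}\in\fm$. Raise this to the power $n$, which is a power of $p$. The
terms of the sum vanish, because $nq_i\ge q_r$ and $g^{q_r}=0$ for all
$g\in\fm$.
\end{proof}

The reverse inclusion will be proved with the following cocommutative
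coproducts.

\begin{construction}
\label{con:tests}
(1) Fix a set $L$ of indices. Let $1+x_i$ be grouplike for $i\in L$, and let
$x_i$ be primitive for $i\notin L$. By Theorem~\ref{thm:formula}, the map
$\Phi_\Delta$ sends $\eta_i$ to $(1+x_i)\delta_i$ for $i\in L$, and agrees
with $\Phi_{\lDelta}$ on $S$ and on the remaining $\eta_i$; compare
\cite[Theorem~4.1]{CI}. Hence
\[
\Phi_\Delta(\zeta)-\wt\zeta\equiv\sum_{i\in L}x_i\,\wt{T_i\zeta}
\pmod{\fm^2\HcH^*(A)},
\]
with equality when $L$ has one element.

(2) Fix $i<r$ and $j\ge i$. Define coordinates by
\[
x_i'=x_i+y\,x_j^{q_j/q_i}\qquad\text{and}\qquad x'_l=x_l\quad(l\ne i),
\]
and let $\Delta_{ij}$ be the coproduct for which they are primitive. Then
$v_i'=v_i+y^{q_i}v_j$ and $v'_l=v_l$ for $l\ne i$. Lemma~\ref{lem:v} gives
$\chi_j=\chi_j'+y^{q_i}\chi_i'$, and $\chi_l=\chi_l'$ for $l\neq j$. Reducing
modulo $\fm$ shows that $\zeta'_l=\zeta_l$ for all $l$. As
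$\Phi_{\Delta_{ij}}(\zeta_l')=\chi_l'$, we get
\begin{equation}
\label{eq:shear}
\Phi_{\Delta_{ij}}(\zeta_j)=\chi_j-u\,y^{q_i}\chi_i
\qquad\text{and}\qquad
\Phi_{\Delta_{ij}}(\zeta_l)=\chi_l\quad(l\ne j),
\end{equation}
where $u=1$ if $j\ne i$, and $u=(1+y^{q_i})^{-1}$ if $j=i$.

Suppose $j=i$, so that $x_i'=(1+y)x_i$. Then $\delta_i'=(1+y)^{-1}\delta_i$
and $\delta_r'=\delta_r-x_i(1+y)^{-1}\delta_i$, while the other $\delta_l$ are
unchanged. Thus $\eta_l'=\eta_l$ for all $l$, and for each $\zeta\in H$ there
is a $\gamma\in H$ with
\begin{equation}
\label{eq:scale}
\Phi_{\Delta_{ii}}(\zeta)-\wt\zeta\equiv-y\,\wt{T_i\zeta}+x_i\wt\gamma
\pmod{\fm^2\HcH^*(A)}.
\end{equation}
\end{construction}

\begin{exm}
\label{ex:bad}
Suppose $q_1<q_r$, and let $M=A/(x_1,\dots,x_{r-1})$. The K\"unneth formula
gives $\Ext^*_A(M,M)=H_0\otimes_k k[y]/(y^{q_r})$, where $H_0$ is the
cohomology of the subalgebra generated by $x_1,\dots,x_{r-1}$. Also
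$\Psi^M(\chi_r)=0$. By \eqref{eq:shear},
\[
\Theta^M_{\lDelta}(\zeta_r)=0\qquad\text{and}\qquad
\Theta^M_{\Delta_{1r}}(\zeta_r)=-y^{q_1}\zeta_1\ne0.
\]
In either system of coordinates, the group and Lie coproducts give the same
action of $S$. So on the algebra $k[x,y]/(x^p,y^{p^2})$, the group bases
generated by $\{1+x,\,1+y\}$ and by $\{1+x+y^{p+1},\,1+y\}$ give different
actions of $S$. Both groups are isomorphic to
$\mathbb Z/p\times\mathbb Z/p^2$.
\end{exm}

\section{Detecting the coproduct on modules}
\label{sec:detect}

To bound $Z(A)$ from above we must show that certain Hochschild classes are
not null. Some care is needed. The Euler derivation $\sum x_i\delta_i$ acts as
zero on any graded module $M$, for in $\End_k(M)$ it is the commutator with
the degree operator. When $r=1$ every module can be graded, so this class is
null.

\begin{construction}
\label{con:MF}
Let $r=2$, and write $x=x_1$, $a=q_1$ and $b=q_2$. Given $t\in k$, set
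$z=x+ty^{b/a}$. Then $z,y$ are coordinates on $A$. Assume $b\ge3$, and consider
the matrices
\[
\varphi=\begin{pmatrix} z&y^2\\ y^{b-1}&-z^{a-1}\end{pmatrix}
\qquad\text{and}\qquad
\psi=\begin{pmatrix} z^{a-1}&y^2\\ y^{b-1}&-z\end{pmatrix}
\]
over $Q$. Both $\varphi\psi$ and $\psi\varphi$ are the scalar matrix
\begin{equation}
\label{eq:MF}
z^a+y^{b+1}=x^a+(t^a+y)\,y^b .
\end{equation}
This matrix factorization defines a doubly infinite exact complex of free
modules over $R=Q/(z^a+y^{b+1})$; see \cite[Section~5]{Ei}. The complex stays
exact over $A=R/(y^b)$, since $y$ is not a zerodivisor in $R$. So the
$A$-module $N_t=A^2/A^2\psi$ has a free resolution with $d_m=\psi$ for odd $m$
and $d_m=\varphi$ for even $m$.

For $f\in A$, let $[z^iy^j]f$ denote the coefficient of $z^iy^j$ when $f$ is
expanded in the coordinates $z,y$.
\end{construction}

\begin{lem}
\label{lem:MF}
In this situation, let $h=g_0+g\,\delta_1\delta_2$ be homogeneous of positive
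degree, with $g_0,g\in A[\chi_1,\chi_2]$. If $\Psi^{N_t}(h)=0$, then
$[y]\,g(1,t^a+y)=0$.
\end{lem}

\begin{proof}
Let $\delta_z,\delta_y$ be the partial derivatives in the coordinates $z,y$.
Then $\delta_1=\delta_z$. If $a<b$, then $\delta_2=\delta_y$. If $a=b$, then
$\delta_2=\delta_y+t\delta_z$ and $\delta_z^2=0$ in $\HcH^2(A)$. In both cases
$\delta_1\delta_2=\delta_z\delta_y$.

The entries of $\varphi$ and $\psi$ are combinations of standard monomials in
$x,y$. So \eqref{eq:MF} shows that $c_1(\varphi,\psi)$ and $c_2(\varphi,\psi)$
are the scalar matrices $1$ and $t^a+y$. By Construction~\ref{con:matrix}, the
class $\Psi^{N_t}(h)$ is represented by the sum of a scalar matrix and
$g(1,t^a+y)D$, where
\[
D=\delta_z(\varphi)\,\delta_y(\psi)
=\begin{pmatrix}1&0\\0&z^{a-2}\end{pmatrix}
\begin{pmatrix}0&2y\\-y^{b-2}&0\end{pmatrix}
=\begin{pmatrix}0&2y\\-z^{a-2}y^{b-2}&0\end{pmatrix}.
\]
Define a linear functional on $2\times2$ matrices over $A$ by
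\[
\lambda(X)=[z^{a-1}]X_{22}-[z^{a-1}]X_{11}+[y^2]X_{12}
+[z^{a-2}y^{b-1}]X_{21}.
\]
For any matrix $U$, evaluating the four terms in order gives
\begin{align*}
\lambda(\varphi U)&=-[1]U_{22}-[z^{a-2}]U_{11}+[1]U_{22}+[z^{a-2}]U_{11}=0,\\
\lambda(U\psi)&=-[z^{a-2}]U_{22}-[1]U_{11}+[1]U_{11}+[z^{a-2}]U_{22}=0.
\end{align*}
Thus $\lambda$ vanishes on every matrix that represents the zero class. It
also vanishes on scalar matrices. Finally, $\lambda(fD)=2[y]f-[y]f=[y]f$ for
$f\in A$.
\end{proof}

\begin{prop}
\label{prop:detect}
Let $r\ge2$, and let $h\in\HcH^*(A)$ be homogeneous and null.
\begin{enumerate}[\quad\rm(1)]
\item If $h$ is in the subalgebra generated by $y,\chi_1,\dots,\chi_r$, then
$h=0$.
\item Suppose $h\equiv\sum_ix_i\wt h_i$ modulo $\fm^2\HcH^*(A)$, with
$h_i\in H$. If $q_r=2$, then $\eta_jh_i=\eta_ih_j$ for all $i,j$. If $q_r>2$,
then $h_r=0$.
\end{enumerate}
\end{prop}

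\begin{proof}
Apply Remark~\ref{rem:null}(2), with $A'$ generated by $x_1$ and $x_r$, or by
$x_i$ and $x_j$ for the assertion about $q_r=2$. This reduces each statement
to the case $r=2$. Define $x,a,b,z$ as in Construction~\ref{con:MF}. By
Remark~\ref{rem:null}(1), the scalar $t$ may be taken in any finite separable
extension of $k$, so it has infinitely many possible values.

The module $M=A/(z)\cong k[y]/(y^b)$ has a resolution whose differentials are
alternately $z$ and $z^{a-1}$. Hence $\Ext_A^m(M,M)=M$ for all $m\ge0$. Since
$z^a=x^a+t^ay^b$ in $Q$, Construction~\ref{con:matrix} shows that a class
$h=g(y,\chi_1,\chi_2)$ has $\Psi^M(h)=g(y,1,t^a)$. As $g$ is homogeneous in
$\chi_1,\chi_2$, this vanishes for all $t$ only when $h=0$. This proves (1).

If $a=b=2$, then every differential is $z$, and $\delta_1(z)=1$ and
$\delta_2(z)=t$. In $M$ one has $x=ty$ and $\fm^2=0$, so
\[
\Psi^M(h)=y\big(t\,h_1(1,t)+h_2(1,t)\big).
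\]
This vanishes for all $t$ only if $\eta_2h_1=\eta_1h_2$.

Finally, let $b>2$ and suppose $h_2\neq0$. Choose $J$ such that the
coefficient of $\eta_J$ in $h_2$ is nonzero, and multiply $h$ by
$\delta_{J^c}$, where $J^c$ is the complement of $J$ in $\{1,2\}$. The result
is a null class $g_0+g\,\delta_1\delta_2$ as in Lemma~\ref{lem:MF}, with
$g\equiv x\wt s_1+y\wt s_2$ modulo $\fm^2$, for homogeneous $s_1,s_2\in S$
with $s_2\ne0$. The lemma says that, for all $t$,
\[
0=[y]\,g(1,t^a+y)=
\begin{cases}
s_2(1,t^a)&\text{if } a<b,\\
s_2(1,t^a)-t\,s_1(1,t^a)&\text{if } a=b.
\end{cases}
\]
In the second case no power of $t$ occurs in both summands, since $a\ge2$.
Either way $s_2=0$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{thm}
\label{thm:main}
Let $A=k[x_1,\dots,x_r]/(x_1^{q_1},\dots,x_r^{q_r})$, where $k$ is any field
of characteristic $p>0$ and $1<q_1\le\dots\le q_r$ are powers of $p$. If
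$r=1$, then $Z(A)=\Ext_A^*(k,k)$. If $r\ge2$, then
\[
Z(A)=k[\zeta_1^n,\dots,\zeta_r^n]\qquad\text{where } n=q_r/q_1.
\]
Each class outside $Z(A)$ acts differently for some pair of cocommutative
coproducts. In particular, the action of $S$ is independent of the coproduct
if and only if $q_1=\dots=q_r$.
\end{thm}

\begin{proof}
If $r=1$, then $\Phi_\Delta(\zeta_1)=\chi_1$, and
$\Phi_\Delta(\eta_1)-\delta_1$ is a multiple of the null class $x_1\delta_1$.
So $Z(A)$ contains the generators of $H$.

Let $r\ge2$. One inclusion is Corollary~\ref{cor:positive}. For the other, let
$\zeta$ be homogeneous, and assume that $\Phi_\Delta(\zeta)-\wt\zeta$ is null
for each coproduct in Construction~\ref{con:tests}.

We first use Proposition~\ref{prop:detect}(2) to show that $\zeta\in S$.
Taking $L=\{i\}$ shows that $x_i\wt{T_i\zeta}$ is null for every $i$. If
$q_r=2$, this gives $\eta_jT_i\zeta=0$ for $j\ne i$, and so $T_i\zeta=0$ for
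all $i$. If $q_r>2$, it gives $T_r\zeta=0$, and \eqref{eq:scale} gives
$T_i\zeta=0$ for $i<r$.

Thus $\zeta=f(\zeta_1,\dots,\zeta_r)$ for a polynomial $f$. Suppose that in
some monomial of $f$ the exponent $e$ of the $j$th variable is not divisible
by $n$. Let $f^{(m)}$ be the $m$th divided derivative of $f$ in that variable.
If $m$ is the largest power of $p$ dividing $e$, then $m<n$ and
$\binom em\ne0$ in $k$, so $f^{(m)}\ne0$. Hence the least positive $m_0$ with
$f^{(m_0)}\neq0$ satisfies $m_0q_1<q_r$. By \eqref{eq:shear},
\[
\Phi_{\Delta_{1j}}(\zeta)-\wt\zeta
=\sum_{m\ge m_0}(-u\,y^{q_1}\chi_1)^m f^{(m)}(\chi_1,\dots,\chi_r).
\]
This is a polynomial in $y$ and the $\chi_i$ in which the coefficient of
$y^{m_0q_1}$ is not zero. That contradicts Proposition~\ref{prop:detect}(1).
\end{proof}

The same tests show that \cite[Theorem~4.4]{CI} is sharp even for the two
coproducts considered there, except for cyclic groups and the Klein four
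group.

\begin{cor}
\label{cor:sharp}
Suppose $r\ge2$ and $q_i=p$ for all $i$. The subalgebra of classes $\zeta$
with $\Theta^M_{\gDelta}(\zeta)=\Theta^M_{\lDelta}(\zeta)$ for all $M$ is $S$,
unless $p=r=2$, when it is $S\oplus S(\eta_1+\eta_2)$.
\end{cor}

\begin{proof}
The subalgebra contains $S$. Let $\zeta$ be a homogeneous element of it. The
null class $h=\Phi_{\gDelta}(\zeta)-\wt\zeta$ is congruent to
$\sum x_i\wt{T_i\zeta}$ modulo $\fm^2$. If $p$ is odd, apply
Proposition~\ref{prop:detect}(2) with each variable in the last place to get
$\zeta\in S$.

If $p=2$, the proposition says that all the $\partial\zeta/\partial\eta_i$ are
equal, say to $g$. As $\partial^2/\partial\eta_i^2=0$, both $g$ and
$\zeta-g\sum\eta_i$ are in $S$. Hence $h=\wt g\sum x_i\delta_i$. For $r=2$
every class of this form is null, because an indecomposable module is free or
is killed by $\fm^2$, and so can be graded.

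Let $r\ge3$ and suppose $g\ne0$. View $g$ as a polynomial in the $\eta_i$.
After a finite separable extension of $k$, choose $t\in k^r$ with
$t_3\,g(t)\ne0$. The element $z=\sum t_ix_i+x_1x_2$ can replace $x_3$ as a
coordinate. So $M=A/(z)$ has a resolution with every differential equal to
$z$, and $x_1x_2\ne0$ in $M$. Since $\delta_i(z)^2=t_i^2$, we find
\[
\Psi^M(h)=g(t)\sum_i x_i\delta_i(z)=g(t)\sum_it_ix_i=g(t)\,x_1x_2\ne0.
\]
This contradiction shows that $\zeta\in S$.
\end{proof}

\section{Tensor products with the modules $L_\zeta$}
\label{sec:lzeta}

Let $\zeta\in H^d$ be nonzero, with $d>0$. Carlson's module $L_\zeta$ is the
kernel of the map $\Omega^d(k)\to k$ that represents $\zeta$; see \cite{Ca}.
We call $\zeta$ \emph{tensor invariant} if, for every module $M$, the
isomorphism class of $\Delta(L_\zeta\otimes_kM)$ is the same for all
coproducts $\Delta$. Set $\omega=\eta_1\cdots\eta_r$. This section is devoted
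to the following result.

\begin{thm}
\label{thm:tensor}
Suppose $q_1=\dots=q_r=q$. If $\zeta\in S$, or if $q>2$ and
$\zeta\in S\omega$, then $\zeta$ is tensor invariant. When $r\ge3$ and $k$ is
algebraically closed, no other class is tensor invariant.
\end{thm}

We work in the stable module category of $A$, where there is a triangle
\begin{equation}
\label{eq:triangle}
\Delta(L_\zeta\otimes_kM)\lra\Omega^d(M)
\xrightarrow{\ \Theta^M_\Delta(\zeta)\ }M\lra
\Omega^{-1}\Delta(L_\zeta\otimes_kM).
\end{equation}
Let $\CE=\widehat{\Ext}{}^*_A(M,M)$ be the Tate cohomology ring of $M$. The
image of $\HcH^*(A)$ in $\CE$ is graded central. Since $\CE$ and
$\Ext^*_A(M,M)$ agree in positive degrees, they have the same localization at
any $\chi_l$.

\begin{lem}
\label{lem:cones}
Suppose $\Delta(L_\zeta\otimes_kM)\cong\Delta'(L_\zeta\otimes_kM)$. Set
$h=\Theta_\Delta^M(\zeta)$ and $h'=\Theta^M_{\Delta'}(\zeta)$.
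\begin{enumerate}[\quad\rm(1)]
\item If $h=0$, then $h'=0$.
\item If every $\beta\in\CE^{1-d}$ with $h'\beta=0$ is killed by a power of
$\chi_l$, then $h'\in h\,\CE[\chi_l^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:triangle}, the maps $h$ and $h'$ have a common cone $C$. Put
$X=\widehat{\Ext}{}^*_A(M,C)$. There are exact sequences of graded right
$\CE$-modules
\begin{gather*}
0\lra\CE/h\CE\lra X\lra\{\beta\in\CE\mid h\beta=0\}\lra0,\\
0\lra\CE/h'\CE\lra X\lra\{\beta\in\CE\mid h'\beta=0\}\lra0,
\end{gather*}
in which the surjections have degree $1-d$. If $h=0$, then
$\dim X^d=\dim\CE^d+\dim\CE^1$, and the second sequence forces $h'=0$.

For (2), let $\iota,\iota'\in X^0$ be the images of $1$ under the two
injections. By hypothesis, the second surjection kills $\iota\chi_l^N$ for
some $N$. So $\iota\chi_l^N=\iota'u$ for a homogeneous $u\in\CE$. Then
$\iota\chi_l^Nh'=\pm\iota'h'u=0$, which means that $\chi_l^Nh'\in h\CE$.
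\end{proof}

Part (1) and Example~\ref{ex:bad} show that $\zeta_r$ is not tensor invariant
when $q_1<q_r$. So Theorem~\ref{thm:tensor} needs the exponents to be equal.
For the rest of this section they all equal $q$. Let $V$ be the span of the
$x_i$. Every basis of $V$ is a system of coordinates, and all of these define
the same coproduct $\lDelta$.

\begin{lem}
\label{lem:hyperplane}
Let $r\ge3$, let $\zeta$ be tensor invariant, and let $x_1,\dots,x_r$ be any
basis of $V$. Write $T_r\zeta=\eta_r\gamma$, where $\gamma$ is an $S$-linear
combination of the $\eta_J$ with $r\notin J$. Let a bar denote the image in
$H_0=H/(\eta_r,\zeta_r)$. Then
\[
\eta_i\bar\gamma\in\bar\zeta\,H_0[\zeta_l^{-1}]\qquad\text{for all } i,l<r.
\]
\end{lem}

\begin{proof}
Define $\Delta'(x_i)=x_i\otimes1+1\otimes x_i+y\otimes y$, and let the other
variables be primitive. This is a coproduct; the antipode sends $x_i$ to
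$y^2-x_i$. By Theorem~\ref{thm:formula},
$\Phi_{\Delta'}(\zeta)=\wt\zeta+y\,\delta_i\wt\gamma$.

The ring $H_0$ is the cohomology of the subalgebra generated by
$x_1,\dots,x_{r-1}$. Let $\widehat H_0$ be its Tate cohomology. Take
$M=A/(x_1,\dots,x_{r-1})$ and $\Delta=\lDelta$ in Lemma~\ref{lem:cones}. Then
\[
\CE=\widehat H_0\otimes_kk[y]/(y^q),\qquad h=\bar\zeta,\qquad
h'=\bar\zeta+y\,\eta_i\bar\gamma.
\]
If $\bar\zeta=0$, part (1) of that lemma gives the claim. Otherwise it
suffices to check the hypothesis of part (2) and then compare coefficients
of $y$.

If $d=1$, then $\CE^{1-d}=k[y]/(y^q)$, and $h'\beta=0$ forces $\beta=0$. If
$d>1$, we use the fact that an element $\beta$ of negative degree in
$\widehat H_0$ is killed by a power of $\zeta_l$; compare \cite{BC}. To see
this, choose $j<r$ with $j\neq l$. For large $N$, the equation
$\zeta_j^N(\zeta_l^N\beta)=\zeta_l^N(\zeta_j^N\beta)$ holds in $H_0$, which is
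free over $k[\zeta_j,\zeta_l]$. Hence $\zeta_l^N\beta$ is in $\zeta_l^NH_0$.
Its degree is less than $2N$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Corollary~\ref{cor:positive} gives $\Phi_\Delta(s)=\wt s$ for $s\in S$. If
$q>2$, the $\delta_i$ generate an exterior algebra, and
Theorem~\ref{thm:formula} gives
$\Phi_\Delta(\omega)=\det(f_i(x_j))\,\wt\omega$. The determinant is a unit
in $A$. So for the classes in the statement, the map $\Theta^M_\Delta(\zeta)$
is independent of $\Delta$ up to an automorphism of $M$. By
\eqref{eq:triangle}, the modules $\Delta(L_\zeta\otimes_kM)$ are stably
isomorphic. They have the same dimension and $A$ is local, so they are
isomorphic.

For the converse, let $r\ge3$, let $k$ be algebraically closed, and let
$\zeta$ be tensor invariant.

\smallskip
\emph{Case 1: $q=2$.} Here $H$ is the ring of polynomial functions on $V$, and
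$\gamma=\partial\zeta/\partial\eta_r$. Lemma~\ref{lem:hyperplane} shows that
$\bar\zeta$ divides both $\eta_1^N\bar\gamma$ and $\eta_2^N\bar\gamma$ for
large $N$. Hence it divides $\bar\gamma$, and $\bar\gamma=0$ for reasons of
degree. Given independent $v,w\in V$, take a basis with $x_1=v$ and $x_r=w$.
We conclude that the derivative of $\zeta$ at $v$ in the direction $w$ is
zero. So all partial derivatives of $\zeta$ vanish, and $\zeta\in S$.

\smallskip
From now on $q>2$, so that $H=S\otimes_k\Lambda(V^*)$, and we grade $H$ also
by exterior degree. A vector $v=\sum t_ix_i$ defines a homomorphism $S\to k$
with $\zeta_i\mapsto t_i^q$. This does not depend on the basis, by
Lemma~\ref{lem:v}, and every $k$-algebra homomorphism $S\to k$ arises in this
way. Denote the induced map $H\to\Lambda(V^*)$ by $\xi\mapsto\xi(v)$. Let
$s\in S$ be the component of $\zeta$ of exterior degree zero.

\smallskip
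\emph{Case 2: $q>2$ and $s=0$.} Let $\xi$ be the nonzero component of $\zeta$
of least exterior degree $m$. If $m=r$, then $\zeta\in S\omega$. Suppose
$0<m<r$, and choose $v\ne0$ with $\xi(v)\neq0$. For any basis with $x_1=v$,
write $\xi(v)=\alpha_0+\eta_r\alpha_1$, where $\alpha_0,\alpha_1$ are forms in
$\eta_1,\dots,\eta_{r-1}$. Apply Lemma~\ref{lem:hyperplane} with $l=1$,
evaluate at $v$, and take components of exterior degree $m$. The result is
\[
\eta_i\alpha_1\in k\,\alpha_0\qquad\text{for all } i<r.
\]
The linear forms that annihilate a nonzero $(m-1)$-form make up a space of
dimension at most $m-1$. So whenever $\alpha_1\neq0$, the $\eta_i\alpha_1$
span a space of dimension at least $r-m$. In that event $m=r-1$ and
$\alpha_0\ne0$.

The form $\alpha_1$ is the contraction of $\xi(v)$ with $x_r$, which is
nonzero for a general choice of $x_r$. Hence $m=r-1$, and $\xi(v)$ is the
contraction of $\omega$ with some vector $w$. As $r\ge3$, there is a basis
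with $x_1=v$ and with $w$ in the span of $x_1,\dots,x_{r-1}$. For this basis
$\alpha_0=0$ and $\alpha_1\ne0$, a contradiction.

\smallskip
\emph{Case 3: $q>2$ and $s\neq0$.} Suppose $\zeta\ne s$, and let $\xi$ be the
nonzero component of least positive exterior degree $m$. Choose $v\ne0$ with
$s(v)\ne0$ and $\xi(v)\neq0$. Choose a basis with $x_2=v$ such that the
contraction of $\xi(v)$ with $x_r$ is nonzero. Writing
$\zeta=\sum s_J\eta_J$, we can then fix a set $J$ with $r\in J$, with $|J|=m$,
and with $s_J(v)\neq0$.

Write $A=A'\otimes_kA''$, where $A'$ is generated by $x_1$ and $y$, and $A''$
by the remaining variables. Let $M=N_0\otimes_kk$, where $N_0$ is the
$A'$-module from Construction~\ref{con:MF} with $t=0$. Then
\[
W:=\CE[\chi_1^{-1}]
=\Ext^*_{A'}(N_0,N_0)[\chi_1^{-1}]\otimes_k\Ext^*_{A''}(k,k).
\]
Every graded $k[\chi_1^{\pm1}]$-module is free, so $W$ is free over
$P=k[\chi_1^{\pm1},\chi_2,\dots,\chi_{r-1}]$. By \eqref{eq:MF} one has
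$\chi_r=y\chi_1$ in $W$. By Lemma~\ref{lem:MF}, applied to
$y\chi_1^N\delta_1\delta_r$ for all $N$, the element $y\wt\omega$ is not zero
in $W$.

For $f\in S$, let $f^\circ\in P$ be obtained from $\wt f$ by setting
$\chi_r=0$. Both $s^\circ$ and $s_J^\circ$ contain a pure power of $\chi_2$,
by the choice of $v$. Let $\Delta'$ be the coproduct of
Construction~\ref{con:tests}(1) with $L=\{r\}$. Each of $\wt s$ and
$\Phi_{\Delta'}(\zeta)$ acts on $W$ as the sum of $s^\circ$ and a nilpotent
operator that commutes with it. So each acts injectively. Therefore
Lemma~\ref{lem:cones}(2) applies to $\lDelta$ and $\Delta'$, and gives
\[
y\,\wt{T_r\zeta}=\wt\zeta\,u\qquad\text{for some } u\in W.
\]
Multiplying by $\wt\omega$ gives $\wt s\,\wt\omega u=0$, so $\wt\omega u=0$.
Now multiply instead by $\delta_{J^c}$. By the minimality of $m$, only the
terms indexed by $\emptyset$ and $J$ survive, and we get
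\[
\pm\,\wt s_J\,y\,\wt\omega=\wt s\,\delta_{J^c}u.
\]
Let $j\ge1$ be the largest integer for which $e=y^j\wt\omega$ is nonzero
in $W$. Multiplying by $y^{j-1}$ gives $\wt s_Je=\wt s\,u'$ for some
$u'\in W$. As $ye=0$ and $\wt s$ acts injectively, $yu'=0$. Hence
$s_J^\circ e=s^\circ u'$.

The element $e$ is the tensor product of a nonzero homogeneous element of the
first factor of $W$ with $\eta_2\cdots\eta_{r-1}$, so it belongs to a basis of
$W$ over $P$. It follows that $s^\circ$ divides $s_J^\circ$ in $P$. This is
impossible, since their degrees in $\chi_2$ are $d/2$ and $(d-m)/2$.
\end{proof}

\begin{rem}
The computer experiments in \cite[Remark~5.5]{CI} suggest that $\gDelta$ and
$\lDelta$ give the same module $L_{\gamma_1}\otimes_kL_{\gamma_2}$ only when
some $\gamma_i$ is in $S$. There are exceptions. For $s\in S$, the classes
$\Phi_{\gDelta}(s\eta_J)$ and $\Phi_{\lDelta}(s\eta_J)$ differ by the unit
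$\prod_{i\in J}(1+x_i)$. So these two coproducts give isomorphic modules
$L_{s\eta_J}\otimes_kM$ for every $M$. Theorem~\ref{thm:tensor} shows what
remains when all coproducts are allowed. We have not classified the tensor
invariant classes when $r=2$, or when the exponents are unequal.
\end{rem}

\section{Arbitrary commutative Hopf algebras}
\label{sec:general}

Let $A$ now be any finite dimensional commutative Hopf algebra over a perfect
field $k$. Let $\pi\colon A\to A_0$ be the projection onto the block through
which the counit factors, so that $H=\Ext_A^*(k,k)=\Ext^*_{A_0}(k,k)$. We use
the structure theory of finite group schemes~\cite[6.8, 11.4, 14.4]{Wa}. As an
augmented algebra, $A$ is isomorphic to $A_0\otimes_kB$ with $B$ an \'etale
Hopf algebra. Either $A_0=k$, in which case $H=k$, or $k$ has positive
characteristic and $A_0$ is as in Section~\ref{sec:trunc}. Thus
Theorem~\ref{thm:main} computes $Z(A_0)$, and the next result computes $Z(A)$.

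\begin{thm}
\label{thm:general}
A class $\zeta$ is in $Z(A)$ if and only if it is in $Z(A_0)$ and, for the
residue field $K$ of each block other than $A_0$, the class
$\zeta\otimes1\in H\otimes_kK$ is fixed by all $K$-algebra automorphisms of
$A_0\otimes_kK$. In particular, if $k$ is infinite and $A$ is not local, then
$Z(A)=k$.
\end{thm}

\begin{proof}
We may assume $A_0\ne k$, and treat the modules in each block separately. A
coproduct $\Delta$ on $A$ induces a coproduct $\Delta_0$ on $A_0$, and the two
give the same action on $A_0$-modules. Every coproduct on $A_0$ arises in this
way, as one sees by tensoring with $B$. So the condition imposed by the block
$A_0$ is that $\zeta\in Z(A_0)$. Assume that it holds.

Let $A_1$ be another block, with residue map $g\colon A\to K$. Since $K$ is
separable over $k$, the $k$-algebra $A_1$ has a unique $K$-algebra structure
compatible with $g$. The map $\tau=(\pi\otimes g)\Delta$ is translation by the
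point $g$, and it induces an isomorphism of $K$-algebras
$A_1\to A_0\otimes_kK$. Use it to transport $\Delta_0\otimes K$ to a coproduct
on the $K$-algebra $A_1$, and $\zeta\otimes1$ to a class
$\zeta_\tau\in\Ext^*_{A_1}(K,K)$. Coassociativity gives
\[
(\pi\otimes\tau)\Delta=(\Delta_0\otimes K)\tau.
\]
Hence, for an $A_1$-module $M$, the element $\Theta^M_\Delta(\zeta)$ is the
action of $\zeta_\tau$ with respect to the transported coproduct. The
description in Theorem~\ref{thm:main} is compatible with field extension, so
$\zeta_\tau$ is in $Z(A_1)$, computed over $K$. Therefore the elements
$\Theta_\Delta^M(\zeta)$ depend only on $\zeta_\tau$. They also determine it,
as one sees by taking $M=K$.

A $K$-algebra automorphism $\sigma$ of $A_1$ extends to $A$ by the identity on
the other blocks. Conjugating $\Delta$ by it replaces $\tau$ by $\tau\sigma$.
So $\tau$ runs through all $K$-algebra isomorphisms $A_1\to A_0\otimes_kK$,
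and the first assertion follows.

Finally, for $t\in k^\times$, the automorphism of $A_0$ that multiplies each
$x_i$ by $t$ scales each basis monomial of positive degree in $H$ by $t^e$,
for an integer $e\ne0$ that depends only on the monomial. If $k$ is infinite,
no nonzero class of positive degree is fixed by all these automorphisms.
\end{proof}

\begin{rem}
Over an imperfect field, a finite dimensional commutative local Hopf algebra
$A$ need not be a truncated polynomial ring, but it becomes one over the
algebraic closure. Let $n=q_r/q_1$ be computed there. Coproducts extend to the
algebraic closure, and equality of cohomology classes can be checked there. So
Corollary~\ref{cor:positive} shows that $Z(A)$ contains the $n$th power of the
class of every symmetric $2$-cocycle. We do not know whether, for $r\ge2$,
these powers generate $Z(A)$ for such twisted forms.
\end{rem}

\end{document}
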